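\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}

\title{\bf\Large Which consecutive cancellations occur\\ in Betti numbers of local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $I$ be an ideal in a regular local ring $R$ of dimension $n$. Rossi and
Sharifan proved that the Betti numbers of $I$ arise from those of the
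lexicographic ideal $\Lex(I)$ by zero and negative consecutive cancellations.
We show that the cancellations can always be arranged along simplicial
complexes inside the Eliahou--Kervaire resolution, and we determine exactly
which total cancellations take place as $I$ varies. A vector
$(\gamma_0,\dots,\gamma_{n-2})$ counts the cancellations of some ideal of $R$,
by homological degree, if and only if it is a sum of face vectors of simplicial
complexes on $n-1$ vertices. This holds for every regular local ring. As an
application we obtain a sharp quantitative form of the rigidity theorem of
Conca, Herzog and Hibi, in the local case and in any characteristic.
\end{abstract}

\section{Introduction}

The Hilbert function of a local ring places strong limits on its minimal free
resolution, and one would like to know these limits precisely. For a homogeneous
ideal $I$ of a polynomial ring $P$, the point of comparison is the lexicographic
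ideal $L=\Lex(I)$ with the same Hilbert function. Its graded Betti numbers are
the largest possible, by Bigatti \cite{Bi}, Hulett \cite{Hu} and Pardue
\cite{Pa}, and Peeva \cite{Pe} showed that one passes from them to those of $I$
by {\it zero consecutive cancellations}. Rossi and Sharifan
\cite[Theorem 4.1]{RS} extended this to an arbitrary ideal $I$ of a regular
local ring $(R,\n)$, by allowing {\it negative consecutive cancellations} as
well. Thus, if $n=\dim R$, there are integers
$\gamma_0,\dots,\gamma_{n-2}\ge0$ such that
\begin{equation}\label{gamma}
\beta_i(L)-\beta_i(I)=\gamma_{i-1}+\gamma_i \qquad (0\le i\le n-1),
\end{equation}
where $\gamma_{-1}=\gamma_{n-1}=0$. The number $\gamma_i$ counts the
cancellations between homological degrees $i+1$ and $i$. We call
$\gamma(I)=(\gamma_0,\dots,\gamma_{n-2})$ the {\it cancellation vector} of $I$.

It is pointed out in \cite{RS} that, although for $n=2$ all the cancellations
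allowed by the shifts are realized, in general many are not. The general
restrictions known to us are vanishing statements. For homogeneous ideals in
characteristic zero, Conca, Herzog and Hibi \cite{CHH} proved that if
$\beta_i(I)=\beta_i(L)$ for some $i$, then equality holds for all larger $i$.
Murai and Singla \cite{MS} proved a version of this for each row of the Betti
table, comparing $I$ with its generic initial ideal. For local rings the case
$i=0$ is treated in \cite{RS1}. In other directions, Sammartano \cite{Sa}
extended negative cancellations to Tor modules over any Noetherian local ring,
and the recent preprint \cite{OA} replaces $L$ by a lex-plus-powers ideal as an
upper bound, for homogeneous ideals in characteristic zero which contain a
regular sequence of given degrees. Neither of these two results asks which
cancellations from $L$ occur.

Our first aim is to strengthen \cite[Theorem 4.1]{RS}, with no additional
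hypothesis. Each generator $u$ of $L$ contributes to the Eliahou--Kervaire
resolution one basis element for each face of a simplex. We prove in Theorem
\ref{monotone} that the cancellations can be chosen to be {\it monotone} on each
of these simplices. In particular, the faces which cancel against the next
homological degree form a subcomplex. It follows (Corollary \ref{rigid}) that the
differences $\delta_i=\beta_i(L)-\beta_i(I)$ satisfy
\[
\delta_0\ \ge\ \frac{\delta_1}{\binom n1}\ \ge\ \cdots\ \ge\
\frac{\delta_{n-2}}{\binom n{n-2}}\ \ge\ \frac{\delta_{n-1}}{n-1}.
\]
These inequalities are sharp and contain the rigidity theorem for $\Lex(I)$. To
our knowledge they are new even for homogeneous ideals in characteristic zero.

Our second aim is the converse. Theorem \ref{exact} says that {\it the
cancellation vectors of the ideals of $R$ are exactly the sums of face vectors of
proper subcomplexes of a simplex with $n-1$ vertices}. Equivalently, they are the
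solutions of an explicit system of Kruskal--Katona inequalities. Hence there is
no further restriction valid for all ideals. Moreover, one Hilbert function
suffices to realize all the solutions with $\gamma_0$ below a given bound. The
converse is a local phenomenon: it fails for homogeneous ideals as soon as
$n\ge4$ (Proposition \ref{homogeneous}).

We do not list the Betti sequences which occur for each single Hilbert function.
No criterion depending only on the Hilbert function can do so for all $R$,
because the list varies with the characteristic of the residue field. We show
this in Example \ref{two}, by carrying an observation of Schreyer and Kunte over
to local rings.

The proofs draw on several earlier ideas. Cancellations are read from a spectral
sequence, as in \cite{Sa}. Koszul cycles were used to describe
Eliahou--Kervaire type resolutions in \cite{AH}, and contraction of Koszul cycles
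is the basic tool of \cite{CHH}. Green's restriction theorem was applied to the
bound of Bigatti and Hulett in \cite{CGP}. The new ingredients are Lemma
\ref{key} and the construction in Section 4.

\section{Preliminaries}

In what follows $(R,\n)$ is a regular local ring of dimension $n\ge2$, with
residue field $k$ and regular system of parameters $x_1,\dots,x_n$. We make no
assumption on $k$, and $R$ need not contain a field. We write
$P=\gr_\n(R)=k[x_1,\dots,x_n]$. For a proper ideal $I\subset R$, we denote by
$I^*\subset P$ the ideal of its initial forms, and by $\Lex(I)$ the lexicographic
ideal with the Hilbert function of $I^*$. We use the Betti numbers of ideals, so
that $\beta_i(I)=\beta_{i+1}(R/I)$, and we put $B_I(t)=\sum_i\beta_i(I)t^i$.

Set $[s]=\{1,\dots,s\}$. For a monomial $u$, let $\max(u)$ be the largest index
of a variable dividing $u$, with $\max(1)=0$. Similarly we set
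$\max\emptyset=0$. A {\it lex segment} is a subspace of some $P_d$ spanned by an
initial segment of monomials in the lexicographic order. For a space $U$ spanned
by monomials of one degree, let $m_s(U)$ be the number of its monomials with
$\max(u)\le s$. In positive degree we also put
\[
E(U)=\sum_{u\in U}(1+t)^{\max(u)-1},
\]
where the sum runs over the monomials of $U$. A lex segment $U$ is stable, hence
\begin{equation}\label{stable}
\text{the monomials $v\in P_1U$ with $\max(v)=l$ are the $x_lu$ with $u\in U$,
$\max(u)\le l$.}
\end{equation}
Since $(1+t)^{m-1}+t\sum_{l=m}^n(1+t)^{l-1}=(1+t)^n$, this gives, in positive
degree,
\begin{equation}\label{count}
E(U)+t\,E(P_1U)=(1+t)^n\dim U.
\end{equation}

Let $L$ be a lexicographic ideal with set of minimal monomial generators $G(L)$.
By \cite{EK}, its minimal free resolution has a basis indexed by the {\it symbols}
$(u,\sigma)$, where $u\in G(L)$ and $\sigma\subseteq[\max(u)-1]$. The symbol
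$(u,\sigma)$ has homological degree $|\sigma|$ and shift $|\sigma|+\deg u$. We
say that it lies in {\it row} $\deg u$.

We need Green's hyperplane restriction theorem (\cite{Gr},
\cite[Theorem 4.2.12]{BH}), which holds in every characteristic. Let $k$ be
infinite, let $W\subseteq P_d$ be a subspace, and let $U\subseteq P_d$ be the lex
segment of the same dimension. The theorem says that the image of $W$ modulo a
general linear form has dimension at least $m_{n-1}(U)$. The image of $U$ modulo
$x_n$ is again a lex segment, so the theorem can be iterated. Hence, given
finitely many such pairs $(W,U)$, there is a basis $y_1,\dots,y_n$ of $P_1$ such
that for each pair
\begin{equation}\label{green}
\dim W|_s\ \ge\ m_s(U)\qquad(0\le s\le n),
\end{equation}
where $W|_s$ is the image of $W$ in $P/(y_{s+1},\dots,y_n)$.

\vskip 2mm
A {\it complex on} $[r]$ is a family $\Delta$ of subsets of $[r]$ which is closed
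under taking subsets. The void family is allowed, and it is different from
$\{\emptyset\}$. We put $f(\Delta)=\sum_{\sigma\in\Delta}t^{|\sigma|}$. Sets of
the same cardinality are compared in the {\it colex order}: $\sigma<\tau$ if the
largest element of their symmetric difference lies in $\tau$.

For $a,i\ge1$ write $a=\binom{a_i}{i}+\dots+\binom{a_l}{l}$ with
$a_i>\dots>a_l\ge l\ge1$, and put
$a^{(i)}=\binom{a_i}{i+1}+\dots+\binom{a_l}{l+1}$. Put $0^{(i)}=0$ for all
$i\ge0$. The {\it shadow} of a family of $i$-sets is the family of their
$(i-1)$-subsets. The Kruskal--Katona theorem \cite{Kr,Ka} states that a colex
initial segment has the smallest shadow among the families of its size. Also, for
$i\ge1$, a family of $a$ sets of cardinality $i$ contains the shadow of at most
$a^{(i)}$ sets of cardinality $i+1$, and the first $a$ sets of cardinality $i$
contain the shadow of the first $a^{(i)}$ sets of cardinality $i+1$.

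The next lemma is a case of the known extension of this theorem to modules over
an exterior algebra \cite{Ga,AC}. We include a proof for completeness.

\begin{lemma}\label{KK}
For integers $\gamma_0,\dots,\gamma_{n-2}\ge0$ the following are equivalent:
\begin{enumerate}
\item $\sum_i\gamma_it^i$ is a finite sum of polynomials $f(\Delta)$, with each
$\Delta$ a complex on $[n-1]$.
\item For $0\le i\le n-3$, if $\gamma_i=q_i\binom{n-1}{i}+\rho_i$ with
$0\le\rho_i<\binom{n-1}{i}$, then
\begin{equation}\label{ineq}
\gamma_{i+1}\ \le\ q_i\binom{n-1}{i+1}+\rho_i^{(i)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N_i=\binom{n-1}{i}$ and assume 1. The case $i=0$ of (\ref{ineq}) is clear, so
let $1\le i\le n-3$. We claim that for $0\le a,b\le N_i$
\[
a^{(i)}+b^{(i)}\le(a+b)^{(i)},\qquad\text{and}\qquad
a^{(i)}+b^{(i)}\le N_{i+1}+(a+b-N_i)^{(i)}\ \text{ if } a+b\ge N_i .
\]
The first inequality follows by placing two extremal families on disjoint sets of
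vertices. For the second, put $\theta(c)=N_{i+1}-(N_i-c)^{(i)}$ for
$0\le c\le N_i$. This is the least possible number of $(i+1)$-subsets of $[n-1]$
containing a member of a family of $c$ subsets of cardinality $i$. Taking
complements, it is the least size of the shadow of $c$ sets of cardinality
$n-1-i$. This minimum does not change when the vertex set is enlarged, so
disjoint unions give $\theta(c+c')\le\theta(c)+\theta(c')$ for $c+c'\le N_i$.
Taking $c=N_i-a$ and $c'=N_i-b$ proves the claim.

Now list the numbers of faces of cardinality $i$ of the given complexes. As long
as two of them, $a$ and $b$, lie strictly between $0$ and $N_i$, replace them by
$a+b,\,0$ if $a+b\le N_i$, and by $N_i,\,a+b-N_i$ otherwise. By the claim, the sum
of the values $a^{(i)}$ does not decrease. Initially it is at least
$\gamma_{i+1}$, and at the end it is the right side of (\ref{ineq}).

Conversely, assume 2. For $a\ge1$, let $\Delta_a$ consist, for each $i\le n-2$,
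of the first $\min\{N_i,\max\{0,\gamma_i-(a-1)N_i\}\}$ subsets of $[n-1]$ of
cardinality $i$. Then $\sum_af(\Delta_a)=\sum_i\gamma_it^i$. Suppose that
$\Delta_a$ contains an $(i+1)$-set. Then (\ref{ineq}) gives $q_i\ge a-1$. If
$q_i\ge a$, then $\Delta_a$ contains all $i$-sets. If $q_i=a-1$, it contains the
first $\rho_i$ sets of cardinality $i$ and at most the first $\rho_i^{(i)}$ of
cardinality $i+1$. In both cases it contains the shadow of its $(i+1)$-sets, so
it is a complex.
\end{proof}

For a monomial ideal $Q\subset P$, we denote by $QR$ the ideal of $R$ generated by
the same monomials in the parameters. The following fact is standard.

\begin{lemma}\label{monomial}
We have $(QR)^*=Q$. Hence a monomial lies in $QR$ only if it lies in $Q$, and the
minimal monomial generators of $Q$ give a basis of $QR/\n QR$.
\end{lemma}

\begin{proof}
Clearly $Q\subseteq(QR)^*$. The module $(QR+\n^d)/\n^d$ has length
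$\sum_{e<d}\dim(QR)^*_e$. It is filtered by the images of the ideals $Q_{\ge e}R$,
and the $e$-th factor is killed by $\n$ and generated by the monomials of $Q_e$.
So the length is at most $\sum_{e<d}\dim Q_e$, and $(QR)^*=Q$. The second
assertion follows at once. It shows that no minimal generator lies in the ideal of
$R$ generated by the others, which is the third assertion.
\end{proof}

Finally we fix notation for Koszul homology. Let $\Lambda$ be the exterior algebra
on $e_1,\dots,e_n$, over $R$ or over $k$ according to the context, with basis
$\{e_\sigma:\sigma\subseteq[n]\}$. Let $\iota_l$ be the contraction which removes
$e_l$. The Koszul differential is $\partial=\sum_lx_l\iota_l$, and it anticommutes
with every $\iota_l$. We call a subspace $X\subseteq\Lambda\otimes P_j$
{\it closed} if it is graded by homological degree and $\iota_lX\subseteq X$ for
all $l$. We put $h(X)=\sum_i(\dim X_i)t^i$. If $\Lambda$ is identified with the
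exterior algebra of $P_1$, neither $\partial$ nor the notion of closed subspace
depends on the basis of $P_1$.

Given a proper ideal $I\subset R$, filter its Koszul complex $K=\Lambda\otimes I$
by $K^j=\Lambda\otimes(I\cap\n^j)$, where $K^j=K$ for $j\le1$. Then
$\partial K^j\subseteq K^{j+1}$ and $K^j/K^{j+1}=\Lambda\otimes I^*_j$. For
$\ell\ge0$ define subspaces of $\Lambda\otimes I^*_j$ by
\[
B_j^\ell=\text{image of }(\partial K^{j-\ell})\cap K^j,\qquad
Z_j^\ell=\text{image of }\{c\in K^j:\partial c\in K^{j+\ell+1}\}.
\]
Let $B_j$ and $Z_j$ be the images of $(\partial K)\cap K^j$ and
$(\ker\partial)\cap K^j$. The contractions preserve the filtration, so all these
subspaces are closed. They form a chain
\begin{equation}\label{chain}
B_j^1\subseteq B_j^2\subseteq\dots\subseteq B_j\subseteq Z_j\subseteq\dots
\subseteq Z_j^2\subseteq Z_j^1 .
\end{equation}
Here $B_j^1=\partial(\Lambda\otimes I^*_{j-1})$, and $Z_j^1$ is the kernel of
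$\partial$ on $\Lambda\otimes I_j^*$. Also $B_j^0=0$ and
$Z_j^0=\Lambda\otimes I_j^*$. The following proposition describes the spectral
sequence of $K$ (compare \cite{Sa}).

\begin{proposition}\label{spectral}
With the above notation:
\begin{enumerate}
\item $B_j^\ell=B_j$ and $Z_j^\ell=Z_j$ for $\ell\gg0$.
\item $h(Z_j^{\ell-1})-h(Z_j^\ell)=t\,\big(h(B_{j+\ell}^\ell)-h(B_{j+\ell}^{\ell-1})\big)$
for all $j$ and all $\ell\ge1$.
\item $B_I(t)=\sum_j\big(h(Z_j)-h(B_j)\big)$, and
$\sum_i\beta_{i,i+j}(I^*)t^i=h(Z_j^1)-h(B_j^1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The first equality holds for $\ell\ge j$. By the Artin--Rees lemma, for
$\ell\gg0$ we have
$(\partial K)\cap K^{j+\ell+1}\subseteq\n^{j+1}\partial K\subseteq\partial K^{j+1}$.
So any $c\in K^j$ with $\partial c\in K^{j+\ell+1}$ is congruent to a cycle modulo
$K^{j+1}$.

2. Let $C=\{c\in K^j:\partial c\in K^{j+\ell}\}$. The maps $c\mapsto c$ and
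$c\mapsto\partial c$ induce surjections from $C$ onto $Z_j^{\ell-1}/Z_j^\ell$ and
onto $B_{j+\ell}^\ell/B_{j+\ell}^{\ell-1}$. Both have kernel
$(C\cap K^{j+1})+\{c\in K^j:\partial c\in K^{j+\ell+1}\}$, and the second one
lowers the homological degree by one.

3. The filtration induced on $H(K)=\Tor^R(k,I)$ has factors $Z_j/B_j$. It is
finite because, again by Artin--Rees,
$(\ker\partial)\cap K^j\subseteq\n\ker\partial\subseteq\partial K$ for $j\gg0$.
The last formula is the computation of $\Tor^P(k,I^*)$ by the Koszul complex.
\end{proof}

\section{Monotone cancellations in Betti numbers of $\Lex(I)$}

In this section we locate the cancellations inside the Eliahou--Kervaire
resolution of $L=\Lex(I)$. We begin by restating the notions of \cite{Pe} and
\cite{RS} in terms of symbols.

\begin{definition}
A {\it cancellation of length} $\ell\ge1$ is a pair of symbols of $L$, a
{\it source} $(u,\sigma)$ and a {\it target} $(v,\tau)$, with $|\tau|=|\sigma|-1$
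and $\deg v=\deg u+\ell$. A {\it matching} is a set of pairwise disjoint
cancellations. Given a matching, the {\it weight} of a symbol is
\[
\omega(u,\sigma)=
\begin{cases}
-1/\ell&\text{if it is the target of a cancellation of length $\ell$,}\\
0&\text{if it is unmatched,}\\
1/\ell&\text{if it is the source of a cancellation of length $\ell$.}
\end{cases}
\]
The matching is {\it monotone} if $\omega(u,\tau)\le\omega(u,\sigma)$ whenever
$\tau\subseteq\sigma$.
\end{definition}

Comparing shifts, one sees that the cancellations of length $1$ are the zero
cancellations and the longer ones are the negative cancellations. So
\cite[Theorem 4.1]{RS} asserts that there is a matching whose unmatched symbols
count the Betti numbers of $I$. We will prove that a monotone one exists. The main
step is the following lemma, which attaches simplicial complexes to any closed
space of Koszul cycles.

\begin{lemma}\label{key}
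Assume that $k$ is infinite and $j\ge1$. Let $W\subseteq P_{j-1}$ and
$W'\subseteq P_j$ be subspaces, and let $U$ and $U'$ be the lex segments of the
same degrees and dimensions. Suppose that $P_1U\subseteq U'$, and let $G$ be the
set of monomials in $U'\setminus P_1U$. Consider the closed subspaces $X$ such that
\[
\partial(\Lambda\otimes W)\subseteq X\subseteq\Lambda\otimes W'
\quad\text{and}\quad\partial X=0 .
\]
To each such $X$ and each $u\in G$ one can attach a complex $\Delta_u(X)$ on
$[\max(u)-1]$ so that
\begin{equation}\label{keyeq}
h(X)=E(P_1U)+\sum_{u\in G}f(\Delta_u(X)),
\end{equation}
and so that $X\subseteq X'$ implies $\Delta_u(X)\subseteq\Delta_u(X')$.
\end{lemma}

\begin{proof}
Choose a basis $y_1,\dots,y_n$ of $P_1$ for which (\ref{green}) holds for both
$(W,U)$ and $(W',U')$. Use it to write the Koszul complex, so that
$\partial=\sum_ly_l\iota_l$. Put $\q_s=(y_{s+1},\dots,y_n)$.

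For $\sigma\subseteq[n]$, let $X(\sigma)\subseteq W'$ be the space of the
coefficients $c_\sigma$ of those elements
$c=\sum_\tau e_\tau\otimes c_\tau$ of $X_{|\sigma|}$ which have $c_\tau=0$ for all
$\tau<\sigma$. These spaces are the factors of a filtration of $X$, so
\begin{equation}\label{lead}
h(X)=\sum_\sigma\dim X(\sigma)\,t^{|\sigma|}.
\end{equation}
They have the following three properties.

(a) {\it If $\tau\subseteq\sigma$, then $X(\sigma)\subseteq X(\tau)$.} Indeed,
deleting a common element $l$ from two sets preserves their colex order. So if $c$
is as above and $l\in\sigma$, then $\iota_lc\in X$ has no terms before
$\sigma\setminus\{l\}$, and its coefficient there is $\pm c_\sigma$.

(b) {\it If $s=\max\sigma$, then $X(\sigma)\subseteq\q_s$.} For $\sigma=\emptyset$
this holds because $j\ge1$. Otherwise put $\sigma'=\sigma\setminus\{s\}$. The
coefficient of $e_{\sigma'}$ in $\partial c=0$ is
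$\sum_{l\notin\sigma'}\pm y_lc_{\sigma'\cup\{l\}}$. The terms with $l<s$ vanish,
since then $\sigma'\cup\{l\}<\sigma$. Hence $y_sc_\sigma\in\q_s$, and so
$c_\sigma\in\q_s$.

(c) {\it If $l>\max\sigma$, then $y_lW\subseteq X(\sigma)$.} Indeed, for $w\in W$
the element $\partial(e_{\sigma\cup\{l\}}\otimes w)\in X$ has coefficient
$\pm y_lw$ at $\sigma$. Its other terms involve $e_l$, so they come after $\sigma$.

Now put $b_s=\sum_{l>s}m_l(U)$. By (\ref{stable}), this is the number of monomials
$v\in P_1U$ with $\max(v)>s$. Define
\[
\nu(\sigma)=\dim X(\sigma)-b_{\max\sigma}.
\]
We claim that, for $\tau\subseteq\sigma$,
\begin{equation}\label{nu}
0\ \le\ \nu(\sigma)\ \le\ \nu(\tau),\qquad
\nu(\sigma)\ \le\ \#\{u\in G:\max(u)>\max\sigma\}.
\end{equation}
Let $s'=\max\tau$ and $s=\max\sigma$. For $l>s'$, the quotient
$(X(\tau)\cap\q_{l-1})/(X(\tau)\cap\q_l)$ embeds in $P/\q_l$. By (c) its image
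contains $y_l\cdot W|_l$, so by (\ref{green}) its dimension is at least $m_l(U)$.
Summing over all $l>s'$ gives $\dim X(\tau)\ge b_{s'}$, so $\nu$ is non-negative.
By (a) and (b) we have $X(\sigma)\subseteq X(\tau)\cap\q_s$. Hence summing over
$s'<l\le s$ gives $\dim X(\tau)\ge\dim X(\sigma)+b_{s'}-b_s$, that is,
$\nu(\tau)\ge\nu(\sigma)$. Finally, (b) and (\ref{green}) give
\[
\dim X(\sigma)\le\dim(W'\cap\q_s)=\dim W'-\dim W'|_s\le\dim U'-m_s(U').
\]
The right side is the number of monomials $v\in U'$ with $\max(v)>s$. Subtracting
$b_s$ completes the proof of (\ref{nu}).

List $G=\{u_1,u_2,\dots\}$ so that $\max(u_1)\ge\max(u_2)\ge\cdots$, and set
\[
\Delta_{u_a}(X)=\{\sigma:\nu(\sigma)\ge a\}.
\]
By (\ref{nu}) this is a complex, each of its faces satisfies
$\max\sigma<\max(u_a)$, and every $\sigma$ belongs to exactly $\nu(\sigma)$ of
these complexes. Since $\sum_\sigma b_{\max\sigma}t^{|\sigma|}=E(P_1U)$, formula
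(\ref{keyeq}) follows from (\ref{lead}). The last assertion holds because
$X\subseteq X'$ implies $X(\sigma)\subseteq X'(\sigma)$.
\end{proof}

Combining Lemma \ref{key} and Proposition \ref{spectral}, we obtain the main result
of this section.

\begin{theorem}\label{monotone}
Let $I$ be a proper ideal of a regular local ring $R$. There is a {\bf monotone}
matching on the symbols of $L=\Lex(I)$ such that:
\begin{enumerate}
\item $\beta_i(I)$ is the number of unmatched symbols of homological degree $i$.
\item $\beta_{i,i+j}(I^*)$ is the number of symbols of homological degree $i$ in
row $j$ which belong to no cancellation of length $1$.
\end{enumerate}
In particular, for each $u\in G(L)$ the family
$\Delta_u=\{\sigma:(u,\sigma)\text{ is a target}\}$ is a complex on
$[\max(u)-1]$, and
\begin{equation}\label{main}
B_L(t)-B_I(t)=(1+t)\sum_{u\in G(L)}f(\Delta_u).
\end{equation}
\end{theorem}

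\begin{proof}
Passing from $R$ to $R[T]_{\n R[T]}$ changes neither the Hilbert function nor the
Betti numbers involved, so we may assume that $k$ is infinite. For each $j\ge1$,
apply Lemma \ref{key} with $W=I^*_{j-1}$ and $W'=I^*_j$. Then $U=L_{j-1}$,
$U'=L_j$, and $G$ is the set of generators of $L$ of degree $j$. Every member of
the chain (\ref{chain}) satisfies the hypotheses of the lemma. So for $u\in G$ we
get a chain of complexes
\[
\Delta_u(B_j^1)\subseteq\Delta_u(B_j^2)\subseteq\dots\subseteq\Delta_u(B_j)
\subseteq\Delta_u(Z_j)\subseteq\dots\subseteq\Delta_u(Z_j^2)\subseteq\Delta_u(Z_j^1).
\]
Extend it by the void complex on the left and by the full simplex on
$[\max(u)-1]$ on the right. Define $\omega(u,\sigma)$ by the step at which $\sigma$
enters the extended chain:
\[
\omega(u,\sigma)=
\begin{cases}
-1&\text{if }\sigma\in\Delta_u(B_j^1),\\
-1/\ell&\text{if }\sigma\in\Delta_u(B_j^\ell)\setminus\Delta_u(B_j^{\ell-1}),\ \ell\ge2,\\
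0&\text{if }\sigma\in\Delta_u(Z_j)\setminus\Delta_u(B_j),\\
1/\ell&\text{if }\sigma\in\Delta_u(Z_j^{\ell-1})\setminus\Delta_u(Z_j^\ell),\ \ell\ge2,\\
1&\text{if }\sigma\notin\Delta_u(Z_j^1).
\end{cases}
\]
These cases are exhaustive by Proposition \ref{spectral}(1). The values increase
along the chain and all members of the chain are complexes, so
$\omega(u,\tau)\le\omega(u,\sigma)$ for $\tau\subseteq\sigma$.

We must show that $\omega$ is the weight function of a matching. Let $S_j^\ell$ and
$T_j^\ell$ be the sums of $t^{|\sigma|}$ over the symbols in row $j$ of weight
$1/\ell$ and $-1/\ell$ respectively; both are zero for $j\le0$. It is enough to
prove that $S_j^\ell=t\,T_{j+\ell}^\ell$ for all $j$ and $\ell$, since we can then
pair the corresponding symbols arbitrarily in each homological degree. For
$\ell\ge2$, formula (\ref{keyeq}) gives
\[
S_j^\ell=h(Z_j^{\ell-1})-h(Z_j^\ell),\qquad
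T_{j+\ell}^\ell=h(B_{j+\ell}^\ell)-h(B_{j+\ell}^{\ell-1}),
\]
and we conclude by Proposition \ref{spectral}(2). For $\ell=1$, note that the sum of
$t^{|\sigma|}$ over all symbols in row $j$ is $E(L_j)-E(P_1L_{j-1})$. So
(\ref{keyeq}) gives
\[
S_j^1=E(L_j)-h(Z_j^1),\qquad T_{j+1}^1=h(B_{j+1}^1)-E(P_1L_j).
\]
By Proposition \ref{spectral}(2) and (\ref{count}),
\[
h(Z_j^1)+t\,h(B_{j+1}^1)=(1+t)^n\dim I_j^*=(1+t)^n\dim L_j=E(L_j)+t\,E(P_1L_j),
\]
and hence $S_j^1=t\,T^1_{j+1}$.

Again by (\ref{keyeq}), the symbols in row $j$ of weight $0$ are counted by
$h(Z_j)-h(B_j)$, and those of weight different from $\pm1$ are counted by
$h(Z_j^1)-h(B_j^1)$. Thus 1 and 2 follow from Proposition \ref{spectral}(3). Finally
$\Delta_u=\Delta_u(B_j)$ is a complex, and a target of homological degree $i$,
together with its source, contributes $t^i(1+t)$ to $B_L(t)-B_I(t)$.
\end{proof}

By (\ref{gamma}) and (\ref{main}), $\gamma_i(I)$ is the number of targets of
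homological degree $i$. In particular $\gamma_0(I)=\beta_0(L)-\beta_0(I)$ is the
number of non-void complexes $\Delta_u$. The next corollary bounds all the other
cancellations in terms of this one number.

\begin{corollary}\label{rigid}
Let $I$ be a proper ideal of $R$, let $L=\Lex(I)$, and put
$\delta_i=\beta_i(L)-\beta_i(I)$.
\begin{enumerate}
\item We have
\[
\delta_0\ \ge\ \frac{\delta_1}{\binom n1}\ \ge\ \cdots\ \ge\
\frac{\delta_{n-2}}{\binom n{n-2}}\ \ge\ \frac{\delta_{n-1}}{n-1}\ \ge\ 0 .
\]
In particular, if $\beta_i(I)=\beta_i(L)$, then $\beta_l(I)=\beta_l(L)$ for all
$l\ge i$.
\item If $i\ge1$ and $\beta_{i,i+j}(I^*)=\beta_{i,i+j}(L)$, then
$\beta_{l,l+j}(I^*)=\beta_{l,l+j}(L)$ for all $l\ge i$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. In a complex on $[n-1]$, a face of cardinality $i+1$ contains $i+1$ faces of
cardinality $i$, and a face of cardinality $i$ lies in at most $n-1-i$ faces of
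cardinality $i+1$. So (\ref{main}) gives
$(i+1)\gamma_{i+1}\le(n-1-i)\gamma_i$. This says that the numbers
$a_i=\gamma_i/\binom{n-1}{i}$ are non-increasing. Now $\delta_0=a_0$ and
$\delta_{n-1}/(n-1)=a_{n-2}$, while for $1\le i\le n-2$ the quotient
$\delta_i/\binom ni=\frac in\,a_{i-1}+\frac{n-i}n\,a_i$ lies between $a_i$ and
$a_{i-1}$.

2. The hypothesis says that there is no symbol of weight $-1$ and homological
degree $i$ in row $j$, and none of weight $-1$ and homological degree $i-1$ in row
$j+1$. By monotonicity the same is true with $i$ replaced by any $l\ge i$.
\end{proof}

\begin{remark}
The proofs above use only that $L$ is stable, has the Hilbert function of $I^*$,
and satisfies (\ref{green}) for some basis. Every stable initial ideal of $I^*$ has
these properties, since forms whose leading monomials are distinct and involve only
$x_1,\dots,x_s$ remain independent modulo $(x_{s+1},\dots,x_n)$. So Theorem
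\ref{monotone} and Corollary \ref{rigid} also hold with such an ideal in place of
$L$. This applies to generic initial ideals in characteristic zero, and it recovers
\cite[Corollary 2.4]{CHH} and \cite[Corollary 2.3]{MS}.
\end{remark}

\begin{example}
Consider the Hilbert function $(1,5,1,1,1)$ with $n=5$, as in
\cite[Example 3.3]{RS}. The Betti numbers of $L$ are $(14,36,39,20,4)$ in row $2$
and $(1,4,6,4,1)$ in row $5$. The shifts alone allow $2\cdot5\cdot7\cdot5=350$
cancellation vectors. All possible targets belong to the generator $x_5^5$. So by
Theorem \ref{monotone}, $\gamma(I)$ is the face vector of a single proper subcomplex
of the simplex on $[4]$, and this leaves $25$ vectors. According to the example just
quoted, five vectors occur in characteristic zero. Thus the theorem need not be
exact for an individual Hilbert function.
\end{example}

\section{The cancellation vectors of local rings}

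We now prove that (\ref{main}) gives the complete list of restrictions when the
Hilbert function is allowed to vary.

\begin{theorem}\label{exact}
Let $R$ be a regular local ring of dimension $n\ge2$, and let
$\gamma=(\gamma_0,\dots,\gamma_{n-2})$ be a vector of non-negative integers. The
following are equivalent:
\begin{enumerate}
\item $\gamma=\gamma(I)$ for some proper ideal $I$ of $R$.
\item $\sum_i\gamma_it^i$ is a finite sum of polynomials $f(\Delta)$, with each
$\Delta$ a complex on $[n-1]$.
\item The inequalities {\rm(\ref{ineq})} hold for $0\le i\le n-3$.
\end{enumerate}
Moreover, for every $q\ge1$ there is a monomial ideal $J'\subset P$, with the same
graded Betti numbers as its lexicographic ideal, such that every $\gamma$ satisfying
these conditions and $\gamma_0\le q$ is the cancellation vector of an $\n$-primary
ideal $I$ with $I^*=J'$.
\end{theorem}

The idea is to build an ideal each of whose components is, up to a monomial factor,
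a lex segment for an order of the variables which changes with the degree.
Components of this form are familiar from the theory of Gotzmann ideals \cite{MH}.
In this way every proper subset of $[n]$ that we need is attached to some generator,
in a degree of its own. We then identify generators of different degrees, which
glues the corresponding simplices into a prescribed complex.

\begin{proof}
Theorem \ref{monotone} gives $1\Rightarrow2$, and Lemma \ref{KK} gives
$2\Leftrightarrow3$. It remains to prove the last assertion. Fix $q\ge1$ and put
$p=2^{n-1}q$.

\vskip 2mm
{\it Step 1: two monomial ideals.} Let $F_1,\dots,F_p$ be a list of subsets of $[n]$
made of $q$ consecutive blocks. Each block consists of the sets $\sigma\cup\{n\}$
with $\sigma\subsetneq[n-1]$, in any order, followed by the set $[n-1]$. Denote by
$s(a)=2^{n-1}a$ the last index of the $a$-th block.

Each $F_s$ is non-empty and different from $[n]$. Put $\p_s=(x_l:l\in F_s)$, and
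choose variables $y_s\in\p_s$ and $w_s\notin\p_s$. Set
\[
g_s=y_{s+1}\cdots y_p,\qquad u_s=g_sw_s^{3s},\qquad d_s=\deg u_s=p+2s ,
\]
where $g_p=1$. Define $J\subset P$ by $J_d=0$ for $d\le p$, by $J_d=P_d$ for $d>3p$,
and by
\[
J_{d_s-1}=(g_s\p_s)_{d_s-1},\qquad J_{d_s}=(g_s\p_s)_{d_s}\oplus k\,u_s
\qquad(1\le s\le p).
\]
This is a monomial ideal, because $J_{d_s}\subset(g_s)\subset g_{s+1}\p_{s+1}$ for
$s<p$. We have $P_1J_{d_s-1}=(g_s\p_s)_{d_s}$, so $u_s$ is the only minimal
generator of $J$ of degree $d_s$. Moreover
\begin{equation}\label{colon}
x_lu_s\in P_2J_{d_s-1}\quad\Longleftrightarrow\quad l\in F_s .
\end{equation}
Let $J'$ be the ideal spanned by all the monomials of $J$ except the $q$ minimal
generators $u_{s(1)},\dots,u_{s(q)}$. Let $L$ be its lexicographic ideal.

Every non-zero component of $J'$ has the form $gU$, where $g$ is a monomial and $U$ is
a lex segment for a suitable order of the variables. In degrees $d_s-1$ and $d_s$ one
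takes $g=g_s$ and lists the variables of $\p_s$ first, followed by $w_s$. If $x$ is the
first variable in that order, then $x^{\deg g}U$ is a lex segment of the same degree
and dimension as $gU$, and $\dim P_1gU=\dim P_1x^{\deg g}U$. Hence
$\dim P_1J'_d=\dim P_1L_d$ for all $d$, and so $J'$ and $L$ have the same number of
generators. By Lemma \ref{monomial}, $(J'R)^*=J'$ and $\gamma_0(J'R)=0$. So all the
complexes $\Delta_u$ of Theorem \ref{monotone} for the ideal $J'R$ are void. Therefore
$J'$ and $L$ have the same graded Betti numbers, and
\begin{equation}\label{base}
B_{J'R}(t)=B_L(t).
\end{equation}

{\it Step 2: the ideal $I$.} Suppose that $\gamma$ satisfies 2 and $\gamma_0\le q$.
Exactly $\gamma_0$ of the complexes in 2 are non-void, so we can write
$\sum_i\gamma_it^i=\sum_{a=1}^qf(\Delta_a)$, with some $\Delta_a$ possibly void. By
degree reasons no $\Delta_a$ contains the face $[n-1]$.

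Call an index $s$ in the $a$-th block {\it selected} if $s=s(a)$, or if
$F_s=\sigma\cup\{n\}$ with $\sigma\in\Delta_a$. Let $\epsilon_1,\dots,\epsilon_q$ be a
basis of $k^q$. By Lemma \ref{monomial} there is a surjective $R$-linear map
$\xi:JR\to k^q$ which sends $u_s$ to $\epsilon_a$ when $s$ is a selected index of the
$a$-th block, and sends all other minimal monomial generators of $J$ to zero. Put
\[
I=\ker\xi .
\]
Since $\n JR\subseteq I\subset JR$, this ideal is $\n$-primary.

Every monomial of $J'$ lies in $I$, except the $u_s$ with $s$ selected. For such an
$s$ in the $a$-th block we have $s<s(a)$, so $u_s-u_{s(a)}$ is an element of $I$ with
initial form $u_s$. Thus $J'\subseteq I^*$. Both $R/I$ and $P/J'$ have length
$\dim_kP/J+q$, so $I^*=J'$. In particular $\Lex(I)=L$. If all the $\Delta_a$ are void,
then $J'R\subseteq I$, and comparing lengths gives $I=J'R$.

\vskip 2mm
{\it Step 3: the Koszul cycles of $JR$.} Consider the $R$-linear map
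\[
\pi:\Lambda\otimes JR\longrightarrow\bigoplus_{s=1}^p\Lambda_k\otimes u_s
\]
which reduces modulo $\n JR$ and then retains the coefficients of the generators
$u_1,\dots,u_p$. We claim that the image of the cycles under $\pi$ is the span of the
elements $e_\sigma\otimes u_s$ with $\sigma\subseteq F_s$.

Let $\sigma\subseteq F_s$ and write $w_s=x_m$. In $\Lambda\otimes R$ we have
\[
\partial\big(e_m\wedge e_\sigma\otimes u_s/x_m\big)=e_\sigma\otimes u_s+
\sum_{l\in\sigma}\pm\,e_m\wedge e_{\sigma\setminus\{l\}}\otimes x_lu_s/x_m .
\]
The monomials $x_lu_s/x_m$ lie in $(g_s\p_s)_{d_s}=P_1J_{d_s-1}$, hence in $\n JR$. So
this is a cycle of $\Lambda\otimes JR$, and its image under $\pi$ is
$e_\sigma\otimes u_s$.

Conversely, let $c=\sum_\tau e_\tau\otimes c_\tau$ be a cycle of $\Lambda\otimes JR$,
and suppose that $l\in\sigma\setminus F_s$. Let $Q$ be the ideal generated by the
monomials $x_mv$, where $v$ is a minimal generator of $J$ and $(m,v)\ne(l,u_s)$. Since
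$u_s$ is the only generator of degree $d_s$, (\ref{colon}) shows that $x_lu_s\notin Q$.
The vanishing of the coefficient of $e_{\sigma\setminus\{l\}}$ in $\partial c$ gives
$x_lc_\sigma\in\sum_{m\ne l}x_mJR\subseteq QR$. Write $c_\sigma$ as an $R$-linear
combination of the minimal generators of $J$, and let $r$ be the coefficient of $u_s$.
Then $rx_lu_s\in QR$, so $r\in\n$ by Lemma \ref{monomial}. Hence $\pi(c)$ does not
involve $e_\sigma\otimes u_s$. This proves the claim.

\vskip 2mm
{\it Step 4: the Betti numbers of $I$.} Let $Y$ be the image of the map
\[
\Tor^R(k,JR)\longrightarrow\Tor^R(k,k^q)=\Lambda_k\otimes k^q
\]
induced by $\xi$. On Koszul cycles this map factors through $\pi$. By Step 3, $Y$ has
as a basis the elements $e_\sigma\otimes\epsilon_a$ such that $\sigma\subseteq F_s$ for
some selected index $s$ of the $a$-th block. For a given $a$, these sets $\sigma$ are
the subsets of $[n-1]$ and the sets $\tau\cup\{n\}$ with $\tau\in\Delta_a$. Thus
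\[
h(Y)=q(1+t)^{n-1}+t\sum_{a=1}^qf(\Delta_a).
\]
The long exact sequence of Tor for $0\to I\to JR\to k^q\to0$ gives
\[
B_I(t)=B_{JR}(t)-h(Y)+t^{-1}\big(q(1+t)^n-h(Y)\big).
\]
Subtract this from the same formula for the choice in which all the complexes are
void, which yields the ideal $J'R$. Using (\ref{base}), we get
\[
B_L(t)-B_I(t)=(1+t)\sum_{a=1}^qf(\Delta_a),
\]
that is, $\gamma(I)=\gamma$.
\end{proof}

\begin{example}
For $n=2$ and $q=1$, write $x=x_1$ and $y=x_2$. The construction gives
$J=(x^2y,xy^2,x^4,y^6)$ and $J'=(x^2y,xy^2,x^4,y^7)$. The complex $\{\emptyset\}$
gives $I=(x^2y,xy^2,x^4-y^6)$, with $\gamma(I)=(1)$.

For $n=3$ the cancellation vectors are the pairs with $0\le\gamma_1\le2\gamma_0$. For
$n=4$, those with $\gamma_0=1$ are
\[
\begin{array}{c}
(1,0,0),\ \ (1,1,0),\ \ (1,2,0),\ \ (1,2,1),\\[2pt]
(1,3,0),\ \ (1,3,1),\ \ (1,3,2),\ \ (1,3,3),
\end{array}
\]
and all the others are sums of these. For any $n$, the boundary of the simplex on
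$[n-1]$ gives an ideal with $\delta_i=\binom ni$ for $i\le n-2$ and $\delta_{n-1}=n-1$.
So all the ratios in Corollary \ref{rigid}(1) can be equal to $1$ at the same time.
\end{example}

The ideals constructed above have negative cancellations only. The next result shows
that negative cancellations cannot be dispensed with. It applies in particular to the
localization of any homogeneous ideal.

\begin{proposition}\label{homogeneous}
Let $n\ge3$, and assume that $I$ and $I^*$ have the same Betti numbers. If
$\gamma_{n-2}(I)=0$, then $\gamma_{n-3}(I)\le\gamma_0(I)$.
\end{proposition}

\begin{proof}
We may assume that $k$ is infinite. In the matching of Theorem \ref{monotone} all
cancellations have length $1$, so the sources in row $j$ are counted by
$S_j^1=E(L_j)-h(Z_j^1)$. Put
\[
W=\{w\in P_{j-1}:P_1w\subseteq I_j^*\},\qquad U=\{w\in P_{j-1}:x_nw\in L_j\}.
\]
Then $U$ is a lex segment with $P_1U\subseteq L_j$, and $\dim U$ is the coefficient of
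$t^{n-1}$ in $E(L_j)$. By exactness of the Koszul complex of $P$, the part of $Z_j^1$
of homological degree $n-1$ is $\partial(e_{[n]}\otimes W)$. There are no sources of
homological degree $n-1$, so $\dim W=\dim U$.

We can therefore apply Lemma \ref{key} to this $W$, with $W'=I_j^*$ and $X=Z_j^1$. It
gives $S_j^1\le E(L_j)-E(P_1U)$ coefficientwise. No monomial $v\in L_j\setminus P_1U$
has $\max(v)=n$. If such a monomial has $\max(v)=n-1$, then its lexicographic successor
$vx_n/x_{n-1}$ is not in $L_j$, so $v$ is the last monomial of $L_j$. Hence row $j$
contains at most one source of homological degree $n-2$. Equivalently, row $j+1$
contains at most one target of homological degree $n-3$. If it contains one, then by
monotonicity it also contains a target of homological degree $0$. Summing over $j$
gives the result.
\end{proof}

For instance, let $n\ge4$, $\gamma_i=\binom{n-1}{i}$ for $i\le n-3$, and
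$\gamma_{n-2}=0$. By Theorem \ref{exact} this is the cancellation vector of an ideal of
$k[[x_1,\dots,x_n]]$. By Proposition \ref{homogeneous} it is not the cancellation vector
of any homogeneous ideal. We do not know the exact list in the homogeneous case.

Theorem \ref{exact} gives the same answer for all regular local rings of dimension $n$.
Our last example shows that this is no longer so once a Hilbert function is prescribed.
The parity phenomenon behind it is known in the graded case \cite{Sc,Ku}.

\begin{example}\label{two}
Let $n=5$, and consider quotients $A=R/I$ with Hilbert function $(1,5,5,1)$. For
$R=\mathbb C[[x_1,\dots,x_5]]$, the Betti numbers of $A$ can be $(1,10,16,16,10,1)$: take
an Artinian reduction of the canonical ring of a general curve of genus $7$ \cite{Sc}.
We show that this sequence does not occur if $k$ has characteristic $2$.

Suppose that $(A,\m)$ is Gorenstein, and let $D=\gr_\m(A)$. The socle of $A$ is $\m^3$,
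so the map $D_2\to\operatorname{Hom}(D_1,D_3)$ is injective. It is then bijective, and
$D$ is Gorenstein. By duality, $\beta_{i,i+3}(D)=0$ for $i<5$. So the shifts of $D$
allow no negative cancellation, and $\beta_i(A)=\beta_i(D)$ for all $i$.

In internal degree $4$, the Koszul complex of $D$ is
\[
0\to\Lambda^4\otimes D_0\to\Lambda^3\otimes D_1\xrightarrow{\ \partial\ }
\Lambda^2\otimes D_2\to\Lambda^1\otimes D_3\to0,
\]
with terms of dimensions $5,50,50,5$. The first map is injective, so $\partial$ has rank
at most $45$. Identify $\Lambda^2\otimes D_2$ with the dual of $\Lambda^3\otimes D_1$. In
characteristic $2$, the entry of $\partial$ at $(e_\sigma\otimes x_a,\,e_\tau\otimes x_b)$
is $x_lx_ax_b\in D_3\simeq k$ if $\sigma\cap\tau=\{l\}$, and it is zero otherwise. This
matrix is alternating, so its rank is even and hence at most $44$. It follows that
$\beta_{2,4}(D)\ge1$. The Hilbert series gives $\beta_{2,3}(D)-\beta_{1,3}(D)=16$.
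Therefore $\beta_2(A)\ge17$.
\end{example}

\end{document}
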